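# Solutions of Babenko's equation that violate Bernoulli's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babenko's equation for steady water waves is shown to have Hardy space solutions that violate Bernoulli's condition, for every wave speed. This answers a question of Shargorodsky and Toland in the negative. The solutions lie in $W^{1,p}$ for all $p<3/2$ and in the Besov space $B^{2/3}_{3,\infty}$, and both properties are optimal. The construction prescribes the sign of the degenerate coefficient in the equation. It also yields Cantor sets of stagnation points, and bounded critical points of finite energy that are discontinuous almost everywhere.

## 1. Introduction

This article shows that the variational equation for Stokes waves has solutions which are not water waves, and it determines how much regularity is needed to exclude them.

Let $\mathcal C$ be the periodic Hilbert transform, $\mathcal Ce^{ikx}=-i\operatorname{sgn}(k)e^{ikx}$. The equation of K. I. Babenko [1] for a real $2\pi$-periodic function $w$ is
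$$\mathcal Cw'=\lambda\bigl(w+w\,\mathcal Cw'+\mathcal C(ww')\bigr),\qquad \lambda>0. \tag{1.1}$$
It is the Euler–Lagrange equation of $\mathcal J(w)=\int_{-\pi}^{\pi}\bigl(w\,\mathcal Cw'-\lambda w^2(1+\mathcal Cw')\bigr)dx$, and it is basic to both the analysis and the computation of steady waves on deep water; cf. [4], [7, Sect. 2]. The surface of the wave is the curve $x\mapsto(x+\mathcal Cw(x),w(x))$. The pressure along it is constant when *Bernoulli's condition* holds:
$$(1-2\lambda w)\bigl(w'^2+(1+\mathcal Cw')^2\bigr)=1\quad\text{a.e.} \tag{1.2}$$
By a *solution* is meant an absolutely continuous $w$, with $w'$ and $\mathcal Cw'$ in $L^1$, that fulfils (1.1) a.e. This Hardy class corresponds to rectifiable surfaces. The zeros of $1-2\lambda w$ are called stagnation points.

The problem is whether every solution satisfies (1.2). It was studied by E. Shargorodsky and J. F. Toland [10, 11], and it is posed in this form in [9]. Toland had shown that (1.2) holds if and only if $1-2\lambda w\ge0$; cf. [12, 9]. By means of Riemann–Hilbert theory, (1.2) was obtained in [10, 11] under additional regularity assumptions, in particular for $w\in W^{1,3/2}$.

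Analyticity of solutions of bounded variation in $H^{1/2}$ is treated in [12]. No such conclusion can hold at stagnation points, however, for Stokes' wave of extreme form is a solution in $W^{1,2}$ with a corner.

Section 2 fixes the notation. The general construction is given in Section 3, and the behaviour at stagnation points is analysed in Section 4. Three classes of examples are derived in Section 5. The positive result is proved in Section 6, and Section 7 lists some remaining questions.

### 1.1. The main results

The answer is negative for every $\lambda$, and (1.2) may fail at every point.

**Theorem 1.1.** *Let $\lambda>0$ and $0<\ell\le\exp(-2/\lambda-6/\sqrt\lambda)$, and set $S=\{\pm\ell\}+2\pi\mathbb Z$. Then (1.1) has a solution $w\in\bigcap_{p<3/2}W^{1,p}$ that is $C^\infty$ outside $S$ and has the following properties.*

*(i) $1-2\lambda w$ is negative for $|x|<\ell$ and positive for $\ell<|x|\le\pi$.*

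*(ii) $|1-2\lambda w|$ is comparable to $\operatorname{dist}(x,S)^{1/3}$, and $|w'|\le C\operatorname{dist}(x,S)^{-2/3}$.*

*(iii) For some constant $\kappa>0$ and all $x\notin S$,*
$$(1-2\lambda w)\bigl(w'^2+(1+\mathcal Cw')^2\bigr)=1+\frac{\kappa}{\cos\ell-\cos x}.$$

These examples lie exactly on the borderline:

**Theorem 1.2.** *Let $\lambda>0$, $p>1$, $s>0$ and $1\le q\le\infty$. Condition (1.2) holds for all solutions in $W^{1,p}$ if and only if $p\ge3/2$. It holds for all solutions in $B^s_{3,q}$ if and only if either $s>2/3$, or $s=2/3$ and $q<\infty$.*

The sufficiency of $p\ge3/2$ is the known result mentioned above.

The solutions can be much more singular than those in Theorem 1.1. For the free boundary problem itself, with Bernoulli's condition imposed, E. Varvaruca and G. S. Weiss [13] proved that there are at most countably many stagnation points. For (1.1) they can form a set of positive Hausdorff dimension, even for $w\in W^{1,p}$ with $p$ arbitrarily close to $3/2$; cf. Theorem 5.1. Moreover, $\mathcal J$ has critical points in $H^{1/2}\cap L^\infty$ that are discontinuous almost everywhere; cf. Theorem 5.2.

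### 1.2. On the construction

With $\Lambda=\mathcal C\partial_x$ and $a=1-2\lambda w$, equation (1.1) reads
$$2a\Lambda a+\Lambda(a^2)=4\lambda(a-1). \tag{1.3}$$
When $\Lambda$ is replaced by a difference quotient of the Poisson semigroup, (1.3) becomes a quadratic equation for the number $a(x)$, with averages of $a$ and $a^2$ as coefficients. On a suitable convex set of functions its two roots have opposite signs. One may therefore choose the negative root on a prescribed set and the positive root elsewhere, and then apply Schauder's theorem.

The main task is to pass to the limit at the points where the sign changes. Here it is used that the left-hand side of (1.2) extends holomorphically, which is the observation underlying [12, 10]. In Theorem 1.1 the extension has poles at the stagnation points.

## 2. Preliminaries

### 2.1. Notation

Functions on $\mathbb R$ and subsets of $\mathbb R$ are understood to be $2\pi$-periodic; intervals and cut-off functions are tacitly periodised. The mean of $f$ is written $\langle f\rangle$, and $t_\pm=\max(0,\pm t)$.

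For $\varepsilon\ge0$ let $K_\varepsilon(y)=\pi^{-1}(\varepsilon^2+y^2)^{-1}$. The Poisson kernel is $p_t=tK_t$, and $P_tf=p_t*f=e^{-t\Lambda}f$. For $\varepsilon>0$ set
$$\Lambda_\varepsilon f(x)=\frac{f(x)-P_\varepsilon f(x)}{\varepsilon}=\int_{\mathbb R}K_\varepsilon(x-y)\bigl(f(x)-f(y)\bigr)\,dy.$$
Its symbol $(1-e^{-\varepsilon|k|})/\varepsilon$ increases to the symbol $|k|$ of $\Lambda$ as $\varepsilon\searrow0$. For $\varepsilon\ge0$ set
$$\Gamma_\varepsilon(f,g)(x)=\int_{\mathbb R}K_\varepsilon(x-y)\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)\,dy,\qquad \mathcal E_\varepsilon(f,g)=\tfrac12\langle\Gamma_\varepsilon(f,g)\rangle .$$
The index $0$ and repeated arguments are omitted. For bounded functions and $\varepsilon>0$ one has $\mathcal E_\varepsilon(f,g)=\langle f\Lambda_\varepsilon g\rangle$ and
$$\Gamma_\varepsilon(f)=2f\Lambda_\varepsilon f-\Lambda_\varepsilon(f^2). \tag{2.1}$$
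For $\varepsilon=0$ this is the well-known positivity of the commutator in (1.1); cf. [4, 12].

Four elementary estimates will be used. Since $K_\varepsilon(y)\ge 1/35$ for $\varepsilon\le1$ and $|y|\le\pi$,
$$K_\varepsilon*g\ge\tfrac16\langle g\rangle\quad\text{for } g\ge0,\ 0<\varepsilon\le1. \tag{2.2}$$
Writing $\Lambda_\varepsilon\varphi$ by means of second differences gives
$$|\Lambda_\varepsilon\varphi|\le C\|\varphi\|_\infty^{1/2}\|\varphi''\|_\infty^{1/2}. \tag{2.3}$$
The kernel $p_t$ satisfies $|\nabla_{y,t}\,p_t(y)|=p_t(y)/t$, and
$$p_t(y-\cdot)\le C\,\frac st\,p_s(x-\cdot)\quad\text{for } 0<t\le4s,\ |x-y|\le4s. \tag{2.4}$$
Finally $G(x)=\log\bigl(2/|1-e^{ix}|\bigr)\ge0$ has mean $\log2$, and $|1-re^{ix}|^2\ge r|1-e^{ix}|^2$ yields
$$P_\varepsilon G\le G+\varepsilon/2. \tag{2.5}$$

### 2.2. Spaces

Let $X=H^{1/2}\cap L^\infty$, the algebra of bounded $f$ with $\mathcal E(f)<\infty$. On $X$ the functional is $\mathcal J(w)=2\pi\bigl(\mathcal E(w)-\lambda\langle w^2\rangle-\lambda\mathcal E(w^2,w)\bigr)$. For $a,\varphi\in X$ define the defect
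$$\begin{aligned}D(\varphi)&=2\mathcal E(a^2,\varphi)+\langle\varphi\,\Gamma(a)\rangle-4\lambda\langle\varphi(a-1)\rangle\\&=4\mathcal E(a\varphi,a)-\langle\varphi\,\Gamma(a)\rangle-4\lambda\langle\varphi(a-1)\rangle .\end{aligned} \tag{2.6}$$
The two expressions agree, as is seen by letting $\varepsilon\to0$ in (2.1). Their average is the weak form of (1.3), and $D(\varphi)=-\frac{2\lambda}{\pi}\mathcal J'(w)\varphi$ when $a=1-2\lambda w$. Note that $D(\varphi_n)\to D(\varphi)$ if the $\varphi_n$ are uniformly bounded and tend to $\varphi$ in $H^{1/2}$.

A sequence $(f_\varepsilon)$, $\varepsilon\to0$, is called *controlled* if $\|f_\varepsilon\|_\infty+\mathcal E_\varepsilon(f_\varepsilon)$ is bounded. Constant sequences in $X$ are controlled, and so are sums, products and Lipschitz functions of controlled sequences.

**Lemma 2.1.** *A controlled sequence has a subsequence converging in $L^2$ and a.e. to an element of $X$. If $(f_\varepsilon)$ is controlled and $f_\varepsilon\to f$ in $L^2$, then $\mathcal E_\varepsilon(f_\varepsilon,g)\to\mathcal E(f,g)$ for every $g\in X$.*

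*Proof.* The symbol of $\Lambda_\varepsilon$ increases with $|k|$, so $\limsup_\varepsilon\sum_{|k|\ge N}|\hat f_\varepsilon(k)|^2\le C/N$. This gives the compactness, and the limit lies in $X$ by Fatou's lemma. The last claim is clear for trigonometric polynomials $g$. It extends to $X$ by the Cauchy–Schwarz inequality, since $\mathcal E_\varepsilon\le\mathcal E$. ∎

### 2.3. An example

The following serves only as motivation. On the real line one has, for $0<\alpha<1$ and $x\neq0$,
$$\Lambda|x|^\alpha=-\alpha\tan\tfrac{\pi\alpha}2\,|x|^{\alpha-1},\qquad \Lambda(\operatorname{sgn}x\,|x|^\alpha)=\alpha\cot\tfrac{\pi\alpha}2\,\operatorname{sgn}x\,|x|^{\alpha-1}.$$
Hence the left-hand side of (1.3) vanishes for $a=\operatorname{sgn}x\,|x|^{1/3}$. This function describes a corner of $60^\circ$ that points sideways, whereas Stokes' corner of $120^\circ$ points upwards.

## 3. The general construction

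Fix $\lambda>0$ and set $m=2+6\sqrt\lambda$. Let $E_-$ be a Borel set and $E_+$ its complement. The only assumption in this section is that $E_-$ has positive measure and small logarithmic capacity:

**(I)** $\langle1_{E_-}\rangle>0$, and there is a probability measure $\nu$ on $\mathbb R/2\pi\mathbb Z$ such that
$$\psi(x):=m+\lambda\int\log|e^{ix}-e^{iy}|\,d\nu(y)\le0\quad\text{for all }x\in E_-.$$

Then $\langle\psi\rangle=m$ and $\psi\le m+\lambda$. By (2.5), $\Lambda_\varepsilon\psi\le\lambda/2$ wherever $\psi$ is finite. Set $M=m+\lambda+8\lambda/\langle1_{E_-}\rangle$, and let $\mathcal K$ be the set of Borel functions $a$ for which
$$|a|\le M,\qquad a\ge\psi_+\ \text{on }E_+,\qquad a\le0\ \text{on }E_-.$$
This set is convex, closed in the supremum norm, and contains $\psi_+$. Every $a\in\mathcal K$ has $a_+\ge\psi$, hence $\langle|a|\rangle\ge m$. So (2.2) and Jensen's inequality give
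$$K_\varepsilon*(\sigma-|a|)^2\ge\tfrac16(m-2)^2=6\lambda\quad\text{for }0\le\sigma\le2,\ 0<\varepsilon\le1. \tag{3.1}$$

### 3.1. The regularised equation

**Proposition 3.1.** *For $0<\varepsilon\le1$ there is $a_\varepsilon\in\mathcal K$ such that, at every point,*
$$2a_\varepsilon\Lambda_\varepsilon a_\varepsilon+\Lambda_\varepsilon(a_\varepsilon^2)=4\lambda(a_\varepsilon-1). \tag{3.2}$$
*On $E_\pm$ it coincides with a function $s_\pm$ that is continuous on $\mathbb R$ and has $\pm s_\pm>0$. Moreover $\mathcal E_\varepsilon(a_\varepsilon)\le2\lambda M$.*

*Proof.* For $a\in\mathcal K$ and $x\in\mathbb R$ consider the polynomial
$$q(s)=\int K_\varepsilon(x-y)\bigl(4s^2-(s+a(y))^2\bigr)dy-4\lambda(s-1).$$
Equation (3.2) holds for $a$ at $x$ precisely when $q(a(x))=0$. Explicitly,
$$\varepsilon q(s)=3s^2-2sP_\varepsilon a(x)-P_\varepsilon(a^2)(x)-4\lambda\varepsilon(s-1).$$
By (3.1), $q(0)\le-2\lambda$. So $q$ has two roots $s_-(x)<0<s_+(x)$, and its discriminant is bounded away from zero. Define $Ta=s_\pm$ on $E_\pm$.

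The decisive identity is
$$4s^2-(s+t)^2=4|s|\,(|s|-t_\pm)-(|s|-|t|)^2\quad\text{for }\pm s\ge0,\ t\in\mathbb R. \tag{3.3}$$
If $s=\psi(x)>0$, then (3.3) and $a_+\ge\psi$ give
$$q(s)\le4s\Lambda_\varepsilon\psi(x)-4\lambda(s-1)-K_\varepsilon*(s-|a|)^2(x)\le2\lambda(2-s)-K_\varepsilon*(s-|a|)^2(x).$$
This is negative for $s>2$, and by (3.1) also for $s\le2$. Therefore $s_+\ge\psi_+$.

For $s=\pm M$ the integrand in $q$ is non-negative, so $q(-M)>0$. For $s=M$ the factor $4s^2-(s+a(y))^2$ is at least $3M^2$ on $E_-$, so (2.2) gives $q(M)\ge\frac12M^2\langle1_{E_-}\rangle-4\lambda M\ge0$. Hence $T\mathcal K\subset\mathcal K$.

For fixed $\varepsilon$ the roots are Lipschitz functions of $P_\varepsilon a(x)$ and $P_\varepsilon(a^2)(x)$, and these are Lipschitz in $(x,a)\in\mathbb R\times\mathcal K$. So $T$ is continuous, and its range is precompact by the Arzelà–Ascoli theorem. Schauder's theorem gives a fixed point $a_\varepsilon$. The mean of (3.2) is $\mathcal E_\varepsilon(a_\varepsilon)=2\lambda\langle a_\varepsilon-1\rangle$. ∎

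The next lemma keeps $a_\varepsilon$ away from zero, uniformly in $\varepsilon$.

**Lemma 3.2.** *Fix a sign. Let $\varphi\le1$ be bounded, upper semicontinuous and positive somewhere. Suppose $\varphi\le0$ outside $E_\pm$ and $\Lambda_\varepsilon\varphi\le B$, where $B\ge1$. Then there are $\tau\ge cB^{-1/2}$ and a point $y$ with $\varphi(y)>0$ such that*
$$(a_\varepsilon)_\pm\ge\tau\varphi,\qquad|a_\varepsilon(y)|\le\tau,\qquad\Gamma_\varepsilon(|a_\varepsilon|)(y)\le CB\tau^2 .$$
*The constants $c,C>0$ depend only on $\lambda$ and $M$.*

*Proof.* The function $\varphi/|s_\pm|$ attains a positive maximum $1/\tau$ at some $y\in E_\pm$. Then $u=(a_\varepsilon)_\pm$ fulfils $u\ge\tau\varphi$, with equality at $y$. Hence $0<u(y)\le\tau$ and $\Lambda_\varepsilon u(y)\le\tau B$. By (3.2) and (3.3), at the point $y$,
$$\Gamma_\varepsilon(|a_\varepsilon|)=4u\Lambda_\varepsilon u+4\lambda(1-a_\varepsilon)\le4B\tau^2+4\lambda(1+u).$$
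If $\tau\le1/4$, this and (3.1) give $6\lambda\le4B\tau^2+5\lambda$. So $B\tau^2\ge\min(\lambda/4,1/16)$ in any case. The last claim now follows since $u\le M$. ∎

### 3.2. The Existence Theorem

By Lemma 2.1 there is a sequence $\varepsilon\to0$ along which $a_\varepsilon$ converges in $L^2$ and a.e. to some $a\in X$. This $a$ is kept fixed in the sequel. It satisfies $|a|\le M$, $\langle|a|\rangle\ge m$ and $\pm a\ge0$ a.e. on $E_\pm$.

A function $\zeta\ge0$ in $X$ is called *admissible* if, for one choice of sign and some $c>0$, one has $\pm a_\varepsilon\ge c$ on $\{\zeta>0\}$ for all $\varepsilon$.

**Theorem 3.3 (The Existence Theorem).** *Under assumption (I), the defect of $a$ satisfies*

*(1) $D(\varphi)\le0$ for all $\varphi\ge0$ in $X$;*

*(2) $D(\zeta\varphi)=0$ for all admissible $\zeta$ and all $\varphi\in X$.*

*Proof.* With $f_\varepsilon=4\lambda(a_\varepsilon-1)$, formula (2.1) turns (3.2) into either of
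$$2\Lambda_\varepsilon(a_\varepsilon^2)+\Gamma_\varepsilon(a_\varepsilon)=f_\varepsilon,\qquad 4a_\varepsilon\Lambda_\varepsilon a_\varepsilon=\Gamma_\varepsilon(a_\varepsilon)+f_\varepsilon. \tag{3.4}$$
Test the first equation with $\varphi\ge0$. Then (1) follows from Lemma 2.1 and Fatou's lemma.

The sequences $b=a_\varepsilon-a$ and $v=(a_\varepsilon^2-a^2)_+$ are controlled and tend to $0$ in $L^2$. Since $\mathcal E_\varepsilon(a_\varepsilon^2-a^2,v)\ge0$, the first equation in (3.4) and Lemma 2.1 give
$$0\le\langle v\,\Gamma_\varepsilon(a_\varepsilon)\rangle\le\langle vf_\varepsilon\rangle-2\mathcal E_\varepsilon(v,a^2)\to0.$$
Almost everywhere on $\{\zeta>0\}$, the numbers $a_\varepsilon$ and $a$ have the same sign and modulus at least $c$. Hence $b/a_\varepsilon\le v/(2c^2)$ there. The second equation in (3.4) therefore gives
$$\langle\zeta b\,\Lambda_\varepsilon a_\varepsilon\rangle\le C\langle v\,\Gamma_\varepsilon(a_\varepsilon)\rangle+C\langle|b|\rangle\to0 .$$
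By (2.1) and Lemma 2.1,
$$0\le\langle\zeta\,\Gamma_\varepsilon(b)\rangle=2\langle\zeta b\,\Lambda_\varepsilon a_\varepsilon\rangle-2\mathcal E_\varepsilon(\zeta b,a)-\mathcal E_\varepsilon(b^2,\zeta)\le o(1).$$
The Cauchy–Schwarz inequality now shows that $\zeta\,(\Gamma_\varepsilon(a_\varepsilon)-\Gamma_\varepsilon(a))\to0$ in $L^1$. Moreover $\Gamma_\varepsilon(a)$ increases to $\Gamma(a)\in L^1$. So one may pass to the limit in the first equation in (3.4), tested with $\zeta\varphi$. ∎

### 3.3. A regularity result

**Proposition 3.4.** *On every open interval $I\subset E_\pm$, the function $a$ is $C^\infty$, has $\pm a>0$ and fulfils (1.3).*

*Proof.* By Lemma 3.2 and (2.3), $\pm a_\varepsilon$ has a positive lower bound, independent of $\varepsilon$, on each compact subset of $I$. Hence so has $\pm a$, and every $\zeta\ge0$ in $C_0^\infty(I)$ is admissible. Theorem 3.3 gives $D(\zeta)=D(\zeta/a)=0$. With $f=4\lambda(a-1)$ this means
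$$2\Lambda(a^2)=f-\Gamma(a),\qquad\Lambda a=\frac{\Gamma(a)+f}{4a}\qquad\text{in }\mathcal D'(I). \tag{3.5}$$
Only smoothness remains to be shown. As it will only be used that $f$ is affine in $a$, one may assume $a>0$ on $I$.

1°. *Continuity.* Locally in $I$, (3.5) gives $\Lambda a\ge-C$ and $\Lambda(a^2)\le C$. Let $I'\subset I$ be a compact interval. The Poisson integral of a distribution vanishing near $I'$ is bounded on $I'$ for $0<t\le1$. Hence $\partial_tP_ta\le C$ and $\partial_tP_t(a^2)\ge-C$ on $I'$, so that a.e. on $I'$
$$P_ta\le a+Ct,\qquad a^2\le P_t(a^2)+Ct. \tag{3.6}$$
The variance
$$V_t(x)=P_t(a^2)-(P_ta)^2=\tfrac12\iint p_t(x-y)p_t(x-z)\bigl(a(y)-a(z)\bigr)^2\,dy\,dz$$
tends to $0$ uniformly. Indeed, $p_t(x-y)p_t(x-z)\le C(y-z)^{-2}$ and $\mathcal E(a)<\infty$, so the part with $|x-y|,|x-z|\le\sqrt t$ tends to $0$ by absolute continuity of the integral. The rest is $O(\sqrt t)$.

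For small $t$ one has $P_ta\ge c>0$ on $I'$, so (3.6) gives $|a-P_ta|\le C(V_t+t)$. Thus $a$ is continuous on $I$.

2°. *Hölder continuity.* Let $R_t(x)=P_t[(a-a(x))^2](x)$. Since $2a(a-P_ta)=a^2-P_t(a^2)+R_t$, it follows from (3.6) that
$$|a-P_ta|\le C(R_t+t)\quad\text{on }I'. \tag{3.7}$$
Let $x_0$ run through a compact set $I''$ in the interior of $I'$. Let $\omega(s)$ be the supremum of $|a(y)-a(x_0)|$ for $x_0\in I''$ and $|y-x_0|\le s$. This function is bounded and tends to $0$ with $s$. For $\eta>0$ put
$$N=\sup_y\frac{|a(y)-a(x_0)|}{(|y-x_0|+\eta)^{3/4}}<\infty .$$
Take $r=|x-x_0|+\eta$ and $t=r/\theta$, where $0<\theta<1$. By (2.4),
$$|P_ta(x)-P_ta(x_0)|\le C\theta Nt^{3/4},$$
$$R_t(x)+R_t(x_0)\le CN\int p_t(y)(|y|+t)^{3/4}\omega(|y|+t)\,dy=:Nt^{3/4}\omega_1(t).$$
Here $\omega_1(t)\to0$ for $t\to0$, by dominated convergence. For small $r$, (3.7) then yields
$$|a(x)-a(x_0)|\le C\bigl(\theta^{1/4}+\theta^{-3/4}\omega_1(r/\theta)\bigr)Nr^{3/4}+Cr/\theta .$$
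Fix first $\theta$ and then $r_0$ so that the coefficient of $Nr^{3/4}$ is at most $1/2$ for $r\le r_0$. For $r>r_0$ use $|a|\le M$. This gives $N\le N/2+C$, with $C$ independent of $\eta$ and $x_0$. Hence $a\in C^{3/4}_{\rm loc}(I)$.

3°. *Smoothness.* Let $g,h$ be Hölder continuous of orders $\alpha,\beta\le1$, with $\alpha+\beta>1$. The increment of $\Gamma(g,h)$ over a distance $k$ is at most
$$C\int\Bigl(\min(|y|,k)^\alpha\min(|y|,1)^\beta+\min(|y|,k)^\beta\min(|y|,1)^\alpha\Bigr)\frac{dy}{y^2}.$$
So $\Gamma(g,h)\in C^\gamma$ for every $\gamma<\alpha+\beta-1$. This applies locally to $a$. For on an open set where a cut-off function $\chi$ equals $1$, one has $\Gamma(a)-\Gamma(\chi a)=g_1+g_2a$ with smooth $g_1,g_2$.

By (3.5), $\Lambda a\in C^{1/4}_{\rm loc}(I)$. Since $\Lambda$ is elliptic of order $1$, this gives $a\in C^{5/4}_{\rm loc}(I)$. If $a\in C^{n+\gamma}_{\rm loc}$ for some $n\ge1$ and $0<\gamma<1$, then each term in Leibniz' formula for $\partial^n\Gamma(\chi a)$ has one Lipschitz argument and one in $C^\gamma$. So $\Gamma(a)\in C^{n+\gamma/2}_{\rm loc}$ and $a\in C^{n+1+\gamma/2}_{\rm loc}$. Induction completes the proof. ∎

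*Remark 3.5.* Both of the last two proofs use that $|a|$ is locally a supersolution while $a^2$ is a subsolution. This is a non-local version of a classical device for equations with quadratic growth in the gradient; cf. [8, 2].

## 4. Estimates at the stagnation points

In this section $E_-$ is open and fulfils (I), and $S=\partial E_-$. In addition both signs are assumed to occur at every scale:

**(II)** For some $0<\delta\le1$, both sets $E_\pm\cap[x_0-r,x_0+r]$ have measure at least $\delta r$ whenever $x_0\in S$ and $0<r\le1$.

Then $S$ is a null set by Lebesgue's density theorem, and Proposition 3.4 applies to every component of $\mathbb R\setminus S$. Since $\langle1_{E_-}\rangle\ge\delta/2\pi$, the number $M$ is bounded in terms of $\lambda$ and $\delta$. *The constants in Lemmas 4.1–4.4 depend only on $\lambda$ and $\delta$.*

### 4.1. Poisson averages

Set
$$d(x)=\min(1,\operatorname{dist}(x,S)),\qquad H(x,r)=P_r(a^2)(x).$$
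Since $\langle a^2\rangle\ge4$, (2.2) gives
$$H(x,r)\ge r/2\quad\text{for }0<r\le1. \tag{4.1}$$

**Lemma 4.1.** *For $x\notin S$ one has $c\,H(x,d(x))\le a(x)^2\le C\,H(x,d(x))$.*

*Proof.* Write $d=d(x)$. By Theorem 3.3 (1), $\Lambda(a^2)\le2\lambda M$ on all of $\mathbb R$. Hence $a(x)^2\le H(x,d)+2\lambda Md$, and the upper bound follows from (4.1).

For the lower bound apply Lemma 3.2 to a smooth bump with $\varphi(x)=1$ that is supported within distance $d/2$ of $x$. By (2.3) one can take $B=C/d$. For $\varepsilon\le d$ one has $K_d\le K_\varepsilon$, so
$$P_d\bigl[(|a_\varepsilon|-|a_\varepsilon(y)|)^2\bigr](y)\le d\,\Gamma_\varepsilon(|a_\varepsilon|)(y)\le C\tau^2 .$$
As $|a_\varepsilon(y)|\le\tau\le|a_\varepsilon(x)|$, it follows from (2.4) that $P_d(a_\varepsilon^2)(x)\le Ca_\varepsilon(x)^2$. In the limit this gives the claim for a.e. $x$, hence by continuity for all $x\notin S$. ∎

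**Lemma 4.2.** *Let $\beta=\delta/(16\pi)$. For $x_0\in S$ and $0<r\le R\le1$,*
$$H(x_0,r)\le C(r/R)^\beta H(x_0,R).$$

*Proof.* Assume $x_0=0$ and write $H(r)=H(0,r)$. Theorem 3.3 (1), with the periodised Poisson kernel as $\varphi$, gives
$$2H'(r)\ge P_r\Gamma(a)(0)-4\lambda M.$$
Symmetrise the double integral $P_r\Gamma(a)(0)$ by means of
$$p_r(y)+p_r(z)=\frac\pi r(2r^2+y^2+z^2)\,p_r(y)p_r(z)\ge\frac{\pi}{2r}(y-z)^2p_r(y)p_r(z).$$
This gives
$$P_r\Gamma(a)(0)\ge\frac1{4r}\iint p_r(y)p_r(z)\bigl(a(y)-a(z)\bigr)^2\,dz\,dy\ge\frac{\delta}{8\pi r}H(r).$$
In the last step only $z\in E_\mp\cap[-r,r]$ is retained for $y\in E_\pm$. For such $z$ one has $(a(y)-a(z))^2\ge a(y)^2$ and $p_r(z)\ge1/(2\pi r)$.

Thus $(r^{-\beta}H)'\ge-2\lambda Mr^{-\beta}$. Integration gives $H(r)\le(r/R)^\beta(H(R)+4\lambda MR)$, and (4.1) finishes the proof. ∎

### 4.2. The Bernoulli function

For $z=x+it$ with $t>0$ define
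$$W=1-\frac1{2\lambda}(\Lambda-i\partial_x)P_ta,\qquad\Phi=1+\frac1{4\lambda}(\Lambda-i\partial_x)P_t(a^2),\qquad F=W\Phi .$$
These are power series in $e^{iz}$ with constant term $1$, and they extend continuously to $\mathbb R\setminus S$. There $W=1+\mathcal Cw'-iw'$ for $w=(1-a)/(2\lambda)$, and (1.3) says that $\Phi=a\overline W$. So on $\mathbb R\setminus S$,
$$F=a|W|^2,\qquad\bigl|(|a|^{3/2})'\bigr|\le3\lambda|F|^{1/2}. \tag{4.2}$$
In particular $F$ equals the left-hand side of (1.2). Being real on $\mathbb R\setminus S$, it extends by reflection to a holomorphic function on $\mathbb C\setminus S$.

**Lemma 4.3.** *If $x\in\mathbb R$, $0<s\le1$, $|z-x|\le s$ and $\operatorname{dist}(z,S)>s/4$, then*
$$|F(z)|\le Cs^{-2}H(x,s)^{3/2}. \tag{4.3}$$
*Consequently $|F|\le C|a|^3/d^2$ and $|a'|\le C|a|/d$ on $\mathbb R\setminus S$.*

*Proof.* Let $y\pm it$, with $t>0$, lie on the circle of radius $s/4$ about $z$. By (2.4),
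$$|(\Lambda-i\partial)P_tg(y)|\le t^{-1}P_t|g|(y)\le Cst^{-2}P_s|g|(x).$$
Take $g=a$ and $g=a^2$, and absorb the constant terms of $W$ and $\Phi$ by means of (4.1). This gives
$$|F(y\pm it)|\le C(s/t)^4\,s^{-2}H(x,s)^{3/2}.$$
The mean of $\log(s/t)$ over the circle is at most $\log8$. So (4.3) follows from the subharmonicity of $\log|F|$.

Taking $z=x$ and $s=d(x)$, Lemma 4.1 gives $|a||W|^2=|F|\le C|a|^3/d^2$. Finally $|a'|\le2\lambda|W|$. ∎

### 4.3. The exponent 1/3

Across annuli that do not meet $S$, the small exponent in Lemma 4.2 improves to that of Section 2.3.

**Lemma 4.4.** *Let $x_0\in S$ and $0<r<R\le1$. If $S$ has no point with $r<|x-x_0|<R$, then*
$$H(x_0,r)\le C(r/R)^{2/3}H(x_0,R).$$

*Proof.* Assume $x_0=0$ and write $h(s)=H(0,s)^{3/4}$. Let $A\ge4$ be a constant to be chosen. If $R<4Ar$, the claim follows from Lemma 4.2, so suppose $R\ge4Ar$.

The function $z^2F(z)$ is holomorphic for $r<|z|<R$. By (4.3) and (2.4), it is bounded by $Ch(r)^2$ for $|z|=2r$ and by $Ch(R)^2$ for $|z|=R/2$. In its Laurent series, estimate the coefficients of the positive powers on the outer circle and the others on the inner circle. This gives
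$$|z^2F(z)|\le C\,h(r)^2+C\,\frac{|z|}{R}\,h(R)^2\quad\text{for }4r\le|z|\le R/4.$$

For $4r\le x\le R/4$ one has $x/2\le d(x)\le x$. So $|a(x)|^{3/2}$ is comparable to $h(x)$, by Lemma 4.1 and (2.4). Integration of the inequality in (4.2) from $4r$ to $Ar$ therefore yields
$$h(Ar)\le C(\log A)\,h(r)+C(Ar/R)^{1/2}h(R).$$
By Lemma 4.2, $h(r)\le CA^{-3\beta/4}h(Ar)$. For $A$ sufficiently large the term with $\log A$ can thus be absorbed, which leaves $h(r)\le C(r/R)^{1/2}h(R)$. ∎

**Proposition 4.5.** *Suppose $H(x_0,r)\le C_0r^{2\alpha}$ for some $\alpha>0$, all $x_0\in S$ and $0<r\le1$. Suppose also that $d^{\alpha-1}\in L^p$ for some $p>1$. Then $|a|\le Cd^\alpha$ and $|a'|\le Cd^{\alpha-1}$, and $w=(1-a)/(2\lambda)$ is a solution of (1.1) in $W^{1,p}$ with $S$ as its set of stagnation points.*

*Proof.* The bounds follow from (2.4) and Lemmas 4.1 and 4.3. Hence $a$, defined to be $0$ on $S$, is continuous and vanishes exactly on $S$. It is the sum of the functions $a1_J$, where $J$ runs through the components of $\mathbb R\setminus S$, and this series converges in $W^{1,p}$.

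By M. Riesz' theorem both sides of (1.3) are then functions in $L^p$. They agree outside the null set $S$. ∎

## 5. Solutions with prescribed signs

### 5.1. Two stagnation points

*Proof of Theorem 1.1.* Take $E_-=\,]-\ell,\ell[$ and let $\nu$ be the point mass at $0$. Then (I) holds, since $|e^{ix}-1|\le\ell\le e^{-m/\lambda}$ on $E_-$. Condition (II) holds with $\delta=\ell$.

Lemma 4.4 with $R=\ell$ gives $H(x_0,r)\le Cr^{2/3}$ for $x_0\in S$. So Proposition 4.5 applies with $\alpha=1/3$ and every $p\in\,]1,3/2[$. Together with Proposition 3.4, this gives a solution with property (i) and the upper bounds in (ii).

By (4.3), $|F(z)|\le C/|z-x_0|$ near $x_0\in S$. If $F$ were bounded there, (4.2) would give $|a|\le Cd^{2/3}$ near $x_0$. But $a^2\ge cd$ by Lemma 4.1 and (4.1). Hence $F$ has a simple pole at $x_0$, and Lemma 4.3 gives $|a|^3\ge cd^2|F|\ge cd$ near $x_0$. This completes (ii).

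Finally $(F(z)-1)(\cos\ell-\cos z)$ is entire and periodic. It is bounded, because $F(z)-1=O(e^{-|\operatorname{Im}z|})$ for $|\operatorname{Im}z|\to\infty$. So it equals a constant $\kappa$. At $z=0$ both factors are negative, whence $\kappa>0$. ∎

### 5.2. Cantor sets of stagnation points

**Theorem 5.1.** *For all $\lambda>0$ and $1<p<3/2$, equation (1.1) has a solution in $W^{1,p}$ whose set of stagnation points has positive Hausdorff dimension.*

*Proof.* Let $2\ell=e^{-m/\lambda}$, $0<\rho\le1/9$ and $\ell_n=\rho^n\ell$. Start from $[0,\ell]$. Replace each interval of length $\ell_n$ by three of length $\ell_{n+1}$, one at each end and one in the middle. The two new gaps have length at least $\ell_n/3$. The resulting Cantor set $S_\rho$ has dimension $\log3/\log(1/\rho)$.

Give $]\ell,2\ell[$ the sign $-$ and $]2\ell,2\pi[$ the sign $+$. Whenever an interval is subdivided, it is flanked by gaps of opposite signs. Give the two new gaps signs so that these four gaps alternate. By induction, every interval of generation $n\ge1$ is then flanked by gaps of opposite signs and of length at least $\ell_{n-1}/3$. Let $E_-$ be the union of the negative gaps. Then $S=S_\rho\cup\{2\ell\}$, and (I) holds as in Section 5.1.

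To verify (II) at $x_0\in S_\rho$, take the least $n\ge0$ with $2\ell_n\le r$. The interval of generation $n$ containing $x_0$ lies within distance $r/2$ of $x_0$. Its flanking gaps have length at least $r/6$ if $n\ge1$, and at least $\ell$ if $n=0$. So (II) holds with $\delta=\min(1/6,\ell)$, as it also does at $2\ell$. Note that $\delta$ is *independent of $\rho$*.

For $x_0\in S_\rho$ and $n\ge1$, the set $S$ has no point with $\ell_n<|x-x_0|<\ell_{n-1}/3$. Lemma 4.4 and (2.4) therefore give
$$H(x_0,\ell_n)\le C_1\rho^{2/3}H(x_0,\ell_{n-1}),$$
with $C_1$ independent of $\rho$. Choose $\alpha<1/3$ with $\gamma:=1-p(1-\alpha)>0$. Then choose $\rho$ so small that $C_1\rho^{2/3}\le\rho^{2\alpha}$ and $3\rho^\gamma<1$.

Iteration and Lemma 4.2 now give $H(x_0,r)\le C_0r^{2\alpha}$. At the isolated point $2\ell$ this follows directly from Lemma 4.4. Moreover $\langle d^{p(\alpha-1)}\rangle\le C\sum_n3^n\ell_n^\gamma<\infty$. So Proposition 4.5 applies. ∎

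### 5.3. Discontinuous critical points

The next result uses only Section 3.

**Theorem 5.2.** *For every $\lambda>0$, the functional $\mathcal J$ has a critical point in $H^{1/2}\cap L^\infty$ every representative of which is discontinuous almost everywhere.*

*Proof.* Let $(J_j)_{j\ge1}$ be a base of open arcs of $\mathbb R/2\pi\mathbb Z$. Choose successively open intervals $I_j$, with centres $x_j$ and concentric doubles $2I_j$, such that

- $2I_j\subset J_j$, and $2I_j$ contains no end point of $I_1,\dots,I_{j-1}$;
- $|I_j|\le|I_{j-1}|/3$ if $j\ge2$;
- $2^{-j}G(\cdot-x_j)\ge1+m/\lambda$ on $I_j$.

Let $E_-$ consist of the points that lie in a finite, odd number of the $I_j$. After removal of $\bigcup_{k>j}I_k$, which has measure at most $|I_j|/2$, one of the sets $I_j$ and $2I_j\setminus I_j$ lies in $E_+$ and the other in $E_-$. Hence $E_+$ and $E_-$ both have positive measure in every interval. Condition (I) holds with $\nu=\sum2^{-j}\delta_{x_j}$. Let $a$ be the function in Theorem 3.3.

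The function $g_n=\min\bigl(1,\sum_{j>n}2^{-j}G(\cdot-x_j)\bigr)$ is lower semicontinuous and equals $1$ on every $I_j$ with $j>n$. It satisfies $\Lambda_\varepsilon g_n\ge-2^{-n}$; this is trivial where $g_n=1$, and elsewhere it follows from (2.5). Hence
$$\mathcal E_\varepsilon(g_n)=\langle(g_n-1)\Lambda_\varepsilon g_n\rangle\le2^{-n}.$$
Since also $\langle g_n\rangle\to0$, it follows that $g_n\to0$ in $H^{1/2}$.

Finite sets have $H^{1/2}$-capacity zero. So there are smooth $\chi_n$ with $0\le\chi_n\le1$ that vanish near the end points of $I_1,\dots,I_n$ and tend to $1$ in $H^{1/2}$. Write $\chi_n=\chi_n^++\chi_n^-$, where $\chi_n^-$ is the part carried by the points lying in an odd number of $I_1,\dots,I_n$.

Then $\chi_n^\pm-g_n$ is upper semicontinuous and at most $1$. It is non-positive outside $E_\pm$, and $\Lambda_\varepsilon(\chi_n^\pm-g_n)$ is bounded above uniformly in $\varepsilon$. By Lemma 3.2, the functions $(2\chi_n^\pm-2g_n-1)_+$ are admissible.

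Their sum is $\zeta_n=(2\chi_n-2g_n-1)_+$, which tends boundedly to $1$ in $H^{1/2}$. Theorem 3.3 gives $D(\varphi)=\lim D(\zeta_n\varphi)=0$ for smooth $\varphi$, and by approximation for all $\varphi\in X$. So $w=(1-a)/(2\lambda)$ is a critical point.

Finally $a\neq0$ a.e. on $\{\zeta_n>0\}$ for each $n$, hence a.e. on $\mathbb R$. Since $a$ takes both signs on sets of positive measure in every interval, it is discontinuous wherever it is non-zero. ∎

## 6. Bernoulli's condition in the borderline case

The positive result rests on J.-M. Bony's decomposition of products [3]. It is used here as in the proofs of energy conservation for the Euler equations by P. Constantin, W. E and E. S. Titi [6] and by A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy [5].

**Proposition 6.1.** *A solution $w$ of (1.1) satisfies (1.2) if*
$$\|w(\cdot+h)-w\|_3=o(|h|^{2/3})\quad\text{for }h\to0. \tag{6.1}$$

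*Proof.* Set $a=1-2\lambda w$ and $W=1+\mathcal Cw'-iw'$. By (1.1),
$$\Phi:=a\overline W=1+i\bigl(aw'+i\,\mathcal C(aw')\bigr).$$
If $u$ and $\mathcal Cu$ are both integrable, then $u+i\,\mathcal Cu$ is the boundary function of an element of the Hardy space $H^1$ of the disc, with value $\langle u\rangle$ at the origin [14, Ch. VII]. So $W$ and $\Phi$ belong to $H^1$ and equal $1$ at the origin. Their product $1+\sum_{k\ge1}c_kz^k$ has the non-tangential limit $a|W|^2$ a.e. It therefore suffices to show that all $c_k$ vanish.

Let $\chi\in C_0^\infty([-2,2])$ be real, even and equal to $1$ on $[-1,1]$. Let $\Pi_J$ be the Fourier multiplier $\chi(2^{-J}k)$, and $\Delta_j=\Pi_j-\Pi_{j-1}$. From (6.1),
$$\|\Delta_jW\|_3+\|\Pi_jW\|_3=o(2^{j/3}),\qquad\|a-\Pi_ja\|_3\le C2^{-2j/3}.$$
For $1\le k\le2^J$, the number $c_k$ is the $k$th Fourier coefficient of $\Pi_JW\cdot\Pi_J\Phi$. This product has no negative frequencies, and $a|\Pi_JW|^2$ is real. Hence
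$$|c_k|\le2\langle|\operatorname{Im}(\Pi_JW\cdot\Pi_J\Phi)|\rangle\le C\|\Pi_JW\|_3\,\|\Pi_J(a\overline W)-a\,\Pi_J\overline W\|_{3/2}.$$

For $j\ge J+4$, the operator $\Pi_J$ annihilates $\Pi_{j-3}a\cdot\Delta_j\overline W$. Therefore
$$\Pi_J(a\overline W)-a\,\Pi_J\overline W=[\Pi_J,a]\,\Pi_{J+3}\overline W+\sum_{j\ge J+4}\Pi_J\bigl((a-\Pi_{j-3}a)\,\Delta_j\overline W\bigr).$$
Writing $\Pi_J$ as a convolution gives $\|[\Pi_J,a]g\|_{3/2}\le C2^{-2J/3}\|g\|_3$. So by Hölder's inequality both terms on the right are $O(2^{-J/3})$ in $L^{3/2}$. Altogether $|c_k|=o(1)$ for $J\to\infty$. ∎

*Proof of Theorem 1.2.* For $w$ in $W^{1,3/2}$, Young's inequality gives $\|w(\cdot+h)-w\|_3\le C|h|^{2/3}\|w'\|_{3/2}$. The analogous bound holds in $B^{2/3}_{3,q}$. Smooth functions are dense in the first space, and in the second for $q<\infty$, so (6.1) holds in these spaces. Proposition 6.1 and the usual embeddings now give the sufficiency.

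Conversely, the solution in Theorem 1.1 lies in $W^{1,p}$ for all $p<3/2$. By property (ii),
$$\|w(\cdot+h)-w\|_3^3\le C|h|^2+C|h|^3\int_{|h|}^\infty x^{-2}\,dx\le C|h|^2 .$$
So it also lies in $B^{2/3}_{3,\infty}$, hence in $B^s_{3,q}$ for all $s<2/3$. ∎

## 7. Final remarks

Equation (1.1) implies Bernoulli's condition in $W^{1,3/2}$, but in no $W^{1,p}$ with $p<3/2$. Below this threshold the sign of $1-2\lambda w$ can largely be prescribed. In particular, varying $\ell$ in Theorem 1.1 gives uncountably many solutions for each $\lambda$, no two of which are translates of each other.

The threshold in the Hölder scale is not determined here. The solutions in Theorem 1.1 belong to $C^{1/3}$. On the other hand, a solution in $C^\alpha$ has $\|w(\cdot+h)-w\|_3^3\le C|h|^{1+2\alpha}$, so it satisfies (1.2) if $\alpha>1/2$. Nor has it been shown that the solution with a given sign pattern is unique, or that its curve $(x+\mathcal Cw,w)$ is free of self-intersections.
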